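\documentclass[reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cg}{\mathbb{C}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\Bv}{\mathcal{B}}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\comp}{^\mathsf{c}}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\pt}{pt}

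\begin{document}

\title{Isomorphisms in the congruence tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06D22, 06B10, 03E15, 54F45, 54H05.}
\keywords{congruence frame, assembly tower, dissolution locale, metrisable frame, piecewise homeomorphism, Borel isomorphism}

\begin{abstract}
 We determine when two metrisable frames have isomorphic first or second congruence frames. In both cases every isomorphism arises by cutting and pasting: along locally closed sublocales in the first case and along arbitrary sublocales in the second. At the third stage this rigidity disappears, and we prove that all uncountable Polish spaces have the same third congruence frame. Together these results classify Polish spaces up to isomorphism at each stage of the congruence tower.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Manuell \cite{manuell} characterised the congruence biframes among the strictly zero-dimensional biframes by their bicompleteness in the well-monotone quasi-uniformity. A congruence biframe carries the original frame $L$ as its first part. The congruence frame $\Cg L$ on its own, that is, the dual of the lattice of sublocales, does not determine $L$. So there is a uniqueness problem to go with the problem of recognising congruence frames \cite{isbell-dissolute,manuell}: when is $\Cg L \cong \Cg M$? The same can be asked at each stage of the congruence tower
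\[ L \hookrightarrow \Cg L \hookrightarrow \Cg^2 L \hookrightarrow \Cg^3 L \hookrightarrow \cdots. \]

There is one evident source of isomorphisms. A well-ordered cover of $L$ cuts it into locally closed layers, and $\Cg L$ depends only on these layers and not on how they are glued. Likewise $\Cg^2 L$ is unchanged when $L$ is cut into arbitrary sublocales and reassembled. We prove that for metrisable frames, of any weight and with or without points, \emph{every} isomorphism at the first two stages is of this kind (Theorems \ref{thm:one} and \ref{thm:two}). We then show that the third stage behaves quite differently (Theorem \ref{thm:three}). For the frames of opens of Polish spaces $X$ and $Y$ the outcome is a complete answer (Theorem \ref{thm:polish}).
\begin{enumerate}
 \item $\Cg \Op X \cong \Cg \Op Y$ if and only if $X$ and $Y$ have countable partitions into locally closed sets with corresponding parts homeomorphic.
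 \item $\Cg^2 \Op X \cong \Cg^2 \Op Y$ if and only if the same holds with $G_\delta$ sets.
 \item For each ordinal $\alpha \ge 3$, $\Cg^\alpha \Op X \cong \Cg^\alpha \Op Y$ if and only if $|X| = |Y|$.
\end{enumerate}
Thus the first congruence frame remembers dimension. The second identifies all the spaces $\R^n$, but still distinguishes continuum many compacta. The third remembers only the number of points.

The frame $\Cg^n \Op X$ is a pointfree counterpart of the Borel class $\mathbf{\Sigma}^0_{n+1}$ in which unions of any size are allowed (see Chen \cite{chen}), and so (3) is a form of Kuratowski's Borel isomorphism theorem which holds at a \emph{finite} level. Its classical analogue is false: no bijection between the Hilbert cube and the Cantor space preserves a finite Borel class in both directions \cite{mottoros}, and Kihara and Pauly \cite{kiharapauly} found continuum many compacta which differ from each other at every finite level.

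The closest earlier work is the theorem of Jayne and Rogers \cite{jaynerogers} on piecewise continuity, and its versions for resolvable functions due to Banakh and Bokalo \cite{banakhbokalo} and Medvedev \cite{medvedev}. In view of Isbell's description of complemented sublocales \cite{isbell-descriptive}, these essentially contain (1) and the case of Theorem \ref{thm:one} concerning first countable spaces. However, their literal pointfree version fails (Example \ref{ex:hom}), so we need an argument special to isomorphisms. This argument applies to the non-spatial, non-metrisable frames $\Cg L$ as well, which is what gives access to the second stage. The classical decomposition theorems at the second level \cite{dksz} are of no direct help there, since an automorphism of $\Cg^2 \Op X$ can permute the points of $X$ arbitrarily (Remark \ref{rem:points}).

We do not solve the isomorphism problem for all frames. Examples \ref{ex:noeth} and \ref{ex:density} show that cutting and pasting is not the answer in that generality.

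\section{Background}

We work in ZFC. Our reference for frames is \cite{picadopultr} and for dimension theory it is \cite{engelking}. Throughout, $K = 2^\N$ is the Cantor space and $Q = [0,1]^\N$ is the Hilbert cube.

\subsection{Frames}

We write $a^*$ for pseudocomplements and $a\comp$ for complements. We say $a$ \emph{meets} $b$ if $a \wedge b \ne 0$ and call $a$ \emph{dense} if $a^* = 0$. As usual, $a \prec b$ means $a^* \vee b = 1$, and a frame is \emph{regular} if each $b$ is the join of the $a \prec b$. A \emph{partition} of $L$ is a pairwise disjoint family $(d_i)$ with join $1$. It gives an isomorphism $L \cong \prod_i \down d_i$.

A family is \emph{discrete} if the elements which meet at most one of its members form a cover. Discrete families are pairwise disjoint. A countable union of discrete families is \emph{$\sigma$-discrete}. By the pointfree Bing theorem \cite{pultr,banaschewskipultr}, a frame is \emph{metrisable} if and only if it is regular and has a $\sigma$-discrete base, and we use metrisability only in this form. It passes to quotients. By the pointfree Urysohn embedding theorem, every countably based regular frame is a quotient of $\Op Q$.

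If $S$ is a subframe of $N$ and $e \in N$, we set $S|e = \{s \wedge e \mid s \in S\}$. This is a quotient of $S$ and a subframe of $\down e$.

\subsection{The congruence tower}

We regard $M$ as a subframe of its congruence frame $\Cg M$ by identifying $a$ with the congruence $\nabla_a$ generated by $(0,a)$. Its complement $a\comp$ is the congruence generated by $(a,1)$. The elements $a \wedge b\comp$ for $a,b \in M$ form a base of $\Cg M$, which is therefore zero-dimensional and regular. A homomorphism out of $M$ with complemented values extends uniquely to $\Cg M$. For $\theta \in \Cg M$ there is an isomorphism $\Cg(M/\theta) \cong \up\theta$ sending the class of $a$ to $a \vee \theta$. In particular, $\Cg$ preserves quotient maps. Iterating $\Cg$ and taking colimits at limit ordinals gives the frames $\Cg^\alpha M$.

For a subframe $S$ of $N$ we write $N = \Cg S$ if the inclusion extends to an isomorphism $\Cg S \to N$. The description of $\Cg(M/\theta)$ has the following consequences, which we use freely.
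\begin{itemize}
 \item If $e \in \Cg M$ is complemented, then $\down e = \Cg(M|e)$. Hence $\Cg$ preserves products.
 \item If $\theta \in \Cg M$ and $e = \theta\comp \in \Cg^2 M$, then $M|e \cong M/\theta$, $(\Cg M)|e = \Cg(M|e)$ and $\down e = \Cg^2(M|e)$. Hence $\Cg^2(M/\theta)$ is a direct factor of $\Cg^2 M$.
\end{itemize}

\subsection{Well-ordered covers}

Let $A \subseteq M$ be a well-ordered cover which is closed under joins. Its \emph{layers} are the elements $a^+ \wedge a\comp$ of $\Cg M$, where $a \in A \setminus \{1\}$ and $a^+$ is the next element of $A$. The following form of Plewe's ultraparacompactness theorem \cite{plewe} is our starting point.

\begin{proposition}\label{prop:layers}
 The layers of a join-closed well-ordered cover of $M$ form a partition of $\Cg M$, and every cover of $\Cg M$ is refined by such a partition.
\end{proposition}

The first claim is a transfinite induction. For the second, \cite[Lemma 3.2]{manuell} provides a continuous increasing sequence from $0$ to $1$ whose consecutive pairs lie in the lattice congruence generated by the cover. Each step can then be split into finitely many steps, each lying in a single member of the cover.

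\section{Preliminary results}

\subsection{Cutting and pasting}

\begin{definition}
 A \emph{$1$-piece} of $M$ is an element $a \wedge b\comp \in \Cg M$ with $a, b \in M$. A \emph{$2$-piece} of $M$ is an element $\theta\comp \in \Cg^2 M$ with $\theta \in \Cg M$. Let $n \in \{1,2\}$.
 \begin{itemize}
  \item Frames $L$ and $M$ are \emph{$n$-equidecomposable} if there are partitions $(d_i)_{i \in I}$ of $\Cg^n L$ and $(e_i)_{i \in I}$ of $\Cg^n M$ into $n$-pieces with $L|d_i \cong M|e_i$ for all $i$.
  \item An isomorphism $h\colon \Cg^n L \to \Cg^n M$ is \emph{piecewise induced} if there are such partitions with $h(d_i) = e_i$ and $h(L|d_i) = M|e_i$ for all $i$.
 \end{itemize}
\end{definition}

The $1$-pieces correspond to the locally closed sublocales and the $2$-pieces to all sublocales. Since $\Cg^n L \cong \prod_i \Cg^n(L|d_i)$, an $n$-equidecomposition yields an isomorphism $\Cg^n L \cong \Cg^n M$, and the isomorphisms obtained in this way are exactly the piecewise induced ones.

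\begin{lemma}\label{lem:pieces}
 For $n \in \{1,2\}$, every cover of $\Cg^n M$ is refined by a partition into $n$-pieces.
\end{lemma}
\begin{proof}
 For $n = 1$ this is Proposition \ref{prop:layers}. For $n = 2$, take a join-closed well-ordered cover of $\Cg M$ whose layers refine the given cover. Write each successor $\varphi^+$ as a join $\bigvee_{\alpha < \lambda} c_\alpha$ of complemented elements of $\Cg M$ and insert the elements $\varphi \vee \bigvee_{\beta < \alpha} c_\beta$. Every layer now has the form $c \wedge \psi\comp = (c\comp \vee \psi)\comp$ with $c\comp, \psi \in \Cg M$.
\end{proof}

The next lemma is a version of Isbell's localic Baire theorem \cite{isbell-atomless,isbell-descriptive}.

\begin{lemma}\label{lem:baire}
 A set $\Sv \subseteq \Cg M$ is a cover if and only if for each $b \ne 1$ in $M$ there are $a \in M$ and $e \in \Sv$ with $0 \ne a \wedge b\comp \le e$. In this case $a$ may be chosen below any given $c \in M$ with $c \nleq b$.
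\end{lemma}
\begin{proof}
 Suppose the layers of $A$ refine $\Sv$. The least element of $A$ whose meet with $c$ is not below $b$ is a successor $x^+$. Then $a = x^+ \wedge c$ satisfies $0 \ne a \wedge b\comp \le x^+ \wedge x\comp$. Conversely, let $b$ be the largest element of $M$ below $\bigvee \Sv$. If $a \wedge b\comp \le e \in \Sv$, then $a \le \bigvee \Sv$ and so $a \le b$. Thus the condition forces $b = 1$.
\end{proof}

Call $e \in \Cg M$ \emph{$M$-thin in $b\comp$} if no nonzero element of $M|b\comp$ lies below it, and let $\inte e$ be the largest element of $M$ below $e$. So $e$ is $M$-thin in $1$ precisely when $\inte e = 0$.

\begin{corollary}\label{cor:thin}
 \leavevmode
 \begin{enumerate}
  \item For each $b \ne 1$ in $M$ there is a largest element which is $M$-thin in $b\comp$, and it is not $1$.
  \item Each $e \in \Cg M$ is $M$-thin in $(\inte e)\comp$.
  \item If $\Sv$ covers $\Cg M$, then $\bigvee_{e \in \Sv} \inte e$ is dense in $M$.
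 \end{enumerate}
\end{corollary}
\begin{proof}
 If $0 \ne c \wedge b\comp \le \bigvee_i e_i$, then Lemma \ref{lem:baire}, applied to the cover consisting of $(c \wedge b\comp)\comp$ and the $e_i$, shows that some $e_i$ is not thin in $b\comp$. This gives (1). For (2), note that $a \wedge (\inte e)\comp \le e$ implies $a \le e$. Part (3) is the case $b = 0$ of the lemma.
\end{proof}

\subsection{A countability condition}

We need a property which is shared by metrisable frames and their congruence frames.

\begin{definition}
 An \emph{outer $\pi$-base} for $e \in \Cg M$ is a family of elements of $M$, each meeting $e$, such that every element of $M$ which meets $e$ lies above one of them. We call $M$ \emph{almost first countable} if below each nonzero element of $\Cg M$ there is a nonzero element with an outer $\pi$-base which is $\sigma$-discrete in $M$.
\end{definition}

This property passes from $M$ to $M|b\comp$ for $b \in M$ by restricting the outer $\pi$-bases. The topology of a first countable $T_1$ space has it, as witnessed by the singletons.

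\begin{lemma}\label{lem:afc}
 If $M$ has a $\sigma$-discrete base, then both $M$ and $\Cg M$ are almost first countable.
\end{lemma}
\begin{proof}
 Let $\Bv$ be such a base. The members of $\Bv$ which meet $e \in \Cg M$ form an outer $\pi$-base for $e$, and this settles the claim for $M$.

 By Lemma \ref{lem:pieces}, applied to a complemented element and its complement, each nonzero element of $\Cg^2 M$ lies above a $2$-piece $\theta\comp$ with $\theta \ne 1$. Put $b = \inte \theta$ and let $\delta$ be the largest element of $\Cg M$ which is $M$-thin in $b\comp$. Then $0 \ne \delta\comp \le \theta\comp$ by Corollary \ref{cor:thin}. An element $\varphi \in \Cg M$ meets $\delta\comp$ if and only if $\varphi \nleq \delta$, that is, if and only if it lies above a nonzero element of $M|b\comp$. So the nonzero elements $a \wedge b\comp$ with $a \in \Bv$ form an outer $\pi$-base for $\delta\comp$, and this family is $\sigma$-discrete in $\Cg M$.
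\end{proof}

\begin{lemma}\label{lem:approach}
 Let $M$ be regular and almost first countable, let $y \in M$, and let $e \in \Cg M$ be nonzero and disjoint from both $y$ and its pseudocomplement $y^*$ in $M$. Then there are a nonzero $e' \le e$ and pairwise disjoint nonzero elements $y_i \le y$ of $M$ such that every element of $M$ which meets $e'$ lies above some $y_i$.
\end{lemma}
\begin{proof}
 Take a nonzero $e' \le e$ with an outer $\pi$-base $\bigcup_n \Bv_n$, where each $\Bv_n$ is discrete. By recursion on $n$ we choose a nonzero $y_{n,b} \le b \wedge y$ for each $b \in \Bv_n$. Let $k_n$ be the pseudocomplement in $M$ of the join of the elements chosen before stage $n$. We will ensure that $e' \le k_n$, which is trivial for $n = 0$.

 For $b \in \Bv_n$ the element $b \wedge k_n$ meets $e'$. So it is not below $y^*$, and hence it meets $y$. By regularity we can choose $0 \ne y_{n,b} \prec b \wedge k_n \wedge y$. Then $y_{n,b}^* \vee y = 1$ and so $e' \le y_{n,b}^*$. If $c \in M$ meets no member of $\Bv_n$ other than $b$, then $c \wedge e' \le c \wedge k_n \wedge y_{n,b}^* \le k_{n+1}$. If it meets none at all, then $c \wedge e' \le c \wedge k_n \le k_{n+1}$. Such elements $c$ form a cover, and so $e' \le k_{n+1}$. The elements $y_{n,b}$ are pairwise disjoint by construction and have the required property.
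\end{proof}

\subsection{Polish spaces}

A subset of a space $X$ is \emph{constructible} if it is a finite Boolean combination of open sets. The constructible sets form the Boolean envelope of $\Op X$, as does the Boolean algebra generated by $\Op X$ in $\Cg \Op X$. We write $[A]$ for the element of $\Cg \Op X$ corresponding to $A$. Each point $x$ gives a homomorphism $\Cg \Op X \to 2$ which sends $[A]$ to $1$ exactly when $x \in A$.

The following facts are closely related to the spatiality of countably presented frames \cite{heckmann,chen}. We include direct proofs.

\begin{lemma}\label{lem:polish}
 Let $X$ and $Y$ be Polish spaces.
 \begin{enumerate}
  \item The map $A \mapsto [A]$ extends to a map from the $F_\sigma$ subsets of $X$ to $\Cg \Op X$ which preserves finite meets and countable joins.
  \item If $s\colon X \to Y$ pulls open sets back to $F_\sigma$ sets, then $U \mapsto [s^{-1}U]$ is a frame homomorphism $\Op Y \to \Cg \Op X$.
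  \item If $F \subseteq X$ is $F_\sigma$, then $\Op X/[F] \cong \Op(X \setminus F)$.
  \item If $(X_n)_n$ is a countable partition of $X$ into $G_\delta$ sets, then the $2$-pieces $[X \setminus X_n]\comp$ form a partition of $\Cg^2 \Op X$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Suppose countably many constructible sets $A_n$ cover $X$. By the Baire category theorem, in each nonempty closed subspace one of them has nonempty interior. So $\bigvee_n [A_n] = 1$ by Lemma \ref{lem:baire}. It follows that $A \subseteq \bigcup_n A_n$ implies $[A] \le \bigvee_n [A_n]$ for constructible sets, and so we may define $[\bigcup_n A_n] = \bigvee_n [A_n]$. This gives (1), and (2) follows since $Y$ is hereditarily Lindel\"of.

 The congruence $[F]$ identifies opens $U$ and $V$ if and only if $[U \mathbin{\triangle} V] \le [F]$. By (1) and evaluation at points, this holds if and only if $U \mathbin{\triangle} V \subseteq F$. This proves (3).

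 For (4), put $F_n = X \setminus X_n$. Disjointness follows from (1). If the elements $[F_n]\comp$ do not cover, then Lemma \ref{lem:baire} for the frame $\Cg \Op X$ gives $\theta \ne 1$ such that $\varphi \nleq \theta$ implies $\varphi \wedge [F_n] \nleq \theta$ for all $n$. Fix a complete metric. By (1), each closed set $A$ with $[A] \nleq \theta$ contains a closed set $A' \subseteq F_n$ of diameter at most $2^{-n}$ with $[A'] \nleq \theta$. Iterating this yields a point of $\bigcap_n F_n$, which is absurd.
\end{proof}

The next lemma uses Pe\l czy\'nski's decomposition method.

\begin{lemma}\label{lem:swindle}
 Let $n \ge 1$ and $E = \Cg^n \Op K$. Then $E \cong E^\N$. If $N$ and $E$ are direct factors of each other, then $N \cong E$.
\end{lemma}
\begin{proof}
 Both $K$ and $\N \times K$ can be partitioned into a point and $\aleph_0$ clopen copies of $K$. By Lemma \ref{lem:polish}(1) their frames are $1$-equidecomposable and so $E \cong E^\N$. If $E \cong N \times N'$, then $E \cong N^\N \times N'^\N \cong N \times E$. If also $N \cong E' \times E$, then $N \cong E' \times E \times E \cong N \times E \cong E$.
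\end{proof}

An equidecomposition of Polish spaces may involve uncountably many sublocales without points. These can be traded for countably many subspaces.

\begin{proposition}\label{prop:reflect}
 Let $X$ and $Y$ be Polish. If $\Op X$ and $\Op Y$ are $2$-equidecomposable, then there are countable partitions $(X_i)$ of $X$ and $(Y_i)$ of $Y$ into $G_\delta$ sets such that $X_i$ is homeomorphic to $Y_i$ for each $i$.
\end{proposition}
\begin{proof}
 Let $(\theta_i\comp)_{i \in I}$ and $(\eta_i\comp)_{i \in I}$ be the partitions and $f_i\colon \Op X/\theta_i \to \Op Y/\eta_i$ the isomorphisms. Take a countable elementary submodel $\Mod$ of a sufficiently large $H(\lambda)$ containing these three families and the two spaces, together with complete metrics and countable bases. Recall that countable elements of $\Mod$ are subsets of $\Mod$.

 \emph{The sets.} For $\theta \in \Cg \Op X \cap \Mod$ let $F_\theta$ be the union of the constructible sets $A \in \Mod$ with $[A] \le \theta$. This is an $F_\sigma$ set. The map $\theta \mapsto F_\theta$ preserves $0$ and finite meets, and we claim that
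 \begin{equation}\label{eq:joins}
  F_{\bigvee \Sv} = \bigcup_{\theta \in \Sv \cap \Mod} F_\theta \qquad \text{for all } \Sv \subseteq \Cg \Op X \text{ with } \Sv \in \Mod.
 \end{equation}
 Indeed, let $x \in A \in \Mod$ with $[A] \le \bigvee \Sv$. In $\Mod$ there is a join-closed well-ordered cover of $\Op X$ whose layers refine $\Sv \cup \{[A]\comp\}$. It is countable since $X$ is second countable, so the layer $B$ which contains $x$ belongs to $\Mod$. As $B$ meets $A$, we have $[B] \le \theta$ for some $\theta \in \Sv$, and we may take $\theta \in \Mod$ by elementarity.

 For $i \in I \cap \Mod$ put $X_i = X \setminus F_{\theta_i}$. These $G_\delta$ sets are pairwise disjoint by \eqref{eq:joins}, since $\theta_i \vee \theta_j = 1$ for $i \ne j$. To see that they cover, take in $\Mod$ a join-closed well-ordered cover $\Phi$ of $\Cg \Op X$ whose layers refine $(\theta_i\comp)_{i \in I}$. Given $x \in X$, let $\varphi$ be the least element of $\Phi \cap \Mod$ with $x \in F_\varphi$. By \eqref{eq:joins} it is not the join of its predecessors, so $\varphi = \psi^+$ for some $\psi \in \Phi \cap \Mod$. There is an $i \in I \cap \Mod$ with $\varphi \wedge \theta_i \le \psi$. Since $x \notin F_\psi$, we find $x \in X_i$. We obtain a partition $(Y_i)_{i \in I \cap \Mod}$ of $Y$ in the same way.

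 \emph{The homeomorphisms.} For a frame $T \in \Mod$, let $\pt_\Mod T$ be the set of bounded lattice homomorphisms $p\colon T \cap \Mod \to 2$ such that $p(\bigvee \Sv) = \bigvee p(\Sv \cap \Mod)$ for each subset $\Sv \in \Mod$ of $T$. Give it the topology generated by the sets $\{p \mid p(a) = 1\}$.

 Evaluation at $x \in X$ belongs to $\pt_\Mod \Op X$, because each family of opens in $\Mod$ has a countable subfamily in $\Mod$ with the same union. Conversely, let $p \in \pt_\Mod \Op X$. The basic open sets sent to $1$ have the finite intersection property and include sets of arbitrarily small diameter, so their closures have a unique common point $x$. Let $U \in \Op X \cap \Mod$. If $x \in U$, then $U$ contains one of these basic sets and so $p(U) = 1$. If $p(U) = 1$, then $p(V) = 1$ for some basic $V$ with $\overline{V} \subseteq U$ and so $x \in U$. Hence evaluation is a homeomorphism $X \cong \pt_\Mod \Op X$.

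 Now let $i \in I \cap \Mod$. Elements and subsets of $\Op X/\theta_i$ which lie in $\Mod$ lift to elements and subsets of $\Op X$ which lie in $\Mod$. So $\pt_\Mod(\Op X/\theta_i)$ is homeomorphic to the subspace of those $x \in X$ which avoid $U \mathbin{\triangle} V$ whenever $U, V \in \Mod$ are identified by $\theta_i$. The union of these symmetric differences is $F_{\theta_i}$, so this subspace is $X_i$. The same applies to $Y_i$, and the isomorphism $f_i \in \Mod$ therefore induces a homeomorphism between $X_i$ and $Y_i$.
\end{proof}

\subsection{A section over the Hilbert cube}

Fix a continuous surjection $\pi\colon K \to Q$. For $i \in \N$ and $r \in \R$ let $H(i,r)$ be the closed set $\{x \in Q \mid x_i = r\}$. The construction in the next proof is that of the low basis theorem of Jockusch and Soare \cite{jockuschsoare}. The idea of reading parameters off the coordinates of a point of $Q$ comes from Miller's work on continuous degrees \cite{miller}.

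\begin{lemma}\label{lem:low}
 There is a function $s\colon Q \to K$ with $\pi s = \mathrm{id}$ such that for every open $U \subseteq K$,
 \begin{enumerate}
  \item $s^{-1}U$ is $F_\sigma$,
  \item there is a $t \in \R$ such that $s^{-1}U \cap H(i,t+q)$ is constructible for all $i \in \N$ and $q \in \Q$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Take an open set $\Omega \subseteq \R \times K$ such that every open subset of $K$ is a section $\Omega_t$. (Extend a universal open subset of $K \times K$ along an embedding of the first factor into $\R$.) Let $W_0, W_1, \dots$ list the clopen subsets of $K$ together with the open sets
 \[ W(i,q) = \{y \in K \mid (\pi(y)_i - q,\, y) \in \Omega\} \qquad (i \in \N,\ q \in \Q). \]
 For $x \in Q$ put $K_0 = \pi^{-1}\{x\}$. Let $K_{k+1} = K_k \setminus W_k$ if this is nonempty and $K_{k+1} = K_k$ otherwise. By compactness $\bigcap_k K_k$ is nonempty. No clopen set splits it, so it consists of a single point $s(x)$.

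 We have $s(x) \in W_k$ if and only if $K_k \subseteq W_k$. Writing $J = \{j < k \mid s(x) \notin W_j\}$, this says that $\pi^{-1}\{x\} \subseteq W_k \cup \bigcup_{j \in J} W_j$. For fixed $J$ this is an open condition on $x$, because $\pi$ is a closed map. By induction, each $s^{-1}W_k$ is constructible.

 Every open $U$ is a countable union of clopen sets, which gives (1). If $U = \Omega_t$ and $x \in H(i,t+q)$, then $s(x) \in U$ if and only if $s(x) \in W(i,q)$, which gives (2).
\end{proof}

\section{Main results}

\subsection{The first two stages}

We begin by comparing two congruence biframes with the same total part. Steps 2 and 3 below are pointfree relatives of arguments in \cite{banakhbokalo}. Step 1 is where we use that both subframes have the same congruence frame.

\begin{proposition}\label{prop:key}
 Let $N$ be a nontrivial frame with regular subframes $M$ and $S$ such that $N = \Cg M = \Cg S$. If $M$ is almost first countable, then $S|x \subseteq M$ for some nonzero $x \in M$.
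\end{proposition}
\begin{proof}
 Suppose there is no such $x$. All interiors and pseudocomplements in this proof are taken in $M$.

 \emph{Step 1. There is a nonzero $a \in M$ such that each nonzero $x \le a$ in $M$ lies above some $w \in S|a$ with $\inte w \ne 0$.}

 We apply Corollary \ref{cor:thin} to both $M$ and $S$. Let $\delta \ne 1$ be the largest element of $N$ with zero interior and let $z$ be the largest element of $S$ below $\delta$. Let $\delta' \ne 1$ be the largest element which is $S$-thin in $z\comp$. Then $\delta \le \delta'$. If $\inte \delta'$ were dense, then $(\inte \delta')\comp$ would lie below $\delta$ and we would have $\delta' = 1$. So $(\inte \delta')^* \ne 0$. On the other hand, $\inte (z\comp)$ is dense because $\inte z = 0$. Therefore
 \[ a = (\inte \delta')^* \wedge \inte (z\comp) \ne 0. \]
 Let $0 \ne x \le a$ in $M$. Then $x \nleq \delta'$, so there is an $s \in S$ with $0 \ne s \wedge z\comp \le x$. Since $x \le a \le z\comp$, the element $w = s \wedge z\comp$ equals $s \wedge a$. If $w \le \delta$, then $s \le \delta$ and so $s \le z$, which is false. Hence $\inte w \ne 0$.

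 Fix this $a$ and write $T$ for the regular frame $S|a$.

 \emph{Step 2. For each nonzero $x \le a$ in $M$ there are disjoint $u, v \in T$ such that $u \wedge x \nleq (x \wedge \inte v)^*$.}

 Suppose this fails for $x$, and let $u \prec u' \prec s$ in $T$. Choose $v, v' \in T$ with $u \wedge v = u' \wedge v' = 0$ and $v \vee u' = v' \vee s = a$. By assumption,
 \[ u \wedge x \le p := x \wedge (x \wedge \inte v)^* \quad\text{and}\quad v' \wedge x \le p' := x \wedge (x \wedge \inte u')^*. \]
 The element $p \wedge p' \in M$ is disjoint from the interior of each member of the cover $\{v, u', a\comp\}$, so it is zero by Corollary \ref{cor:thin}(3). Hence $p \wedge v' = 0$ and $u \wedge x \le p \le s \wedge x$. Each $s \in T$ is the join of such elements $u$, and so $s \wedge x$ is a join of elements of $M$. Thus $S|x \subseteq M$, contrary to our supposition.

 \emph{Step 3. A contradiction.}

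 We build a tree of finite sequences $t$, labelled by elements $w_t \in T$ with $x_t = \inte w_t \ne 0$. The root is labelled by $a$. Given $w_t$, let $u_t, v_t$ be provided by Step 2 for $x_t$. As $x_t \le w_t$, we may replace them by their meets with $w_t$ and so assume $u_t, v_t \le w_t$. Put $y_t = x_t \wedge \inte v_t$. The element $u_t \wedge x_t \wedge (y_t^*)\comp$ is nonzero and disjoint from $y_t$ and $y_t^*$. So Lemma \ref{lem:approach} gives a nonzero $e_t \le u_t$ in $N$ and pairwise disjoint nonzero elements $y_{t,i} \le y_t$ of $M$ such that every element of $M$ which meets $e_t$ lies above some $y_{t,i}$. For each $i$ we give $t$ a successor $ti$ and use Step 1 to choose $w_{ti} \le y_{t,i}$.

 The labels $w_t$ decrease along the tree. If $t'$ properly extends $t$, then $u_{t'} \le v_t$. If $t$ and $t'$ are incomparable, then $w_t \wedge w_{t'} = 0$. So the $u_t$ are pairwise disjoint. Their join $u$ belongs to $T$ and is therefore complemented in $N$. Thus $u\comp$ and the $u_t$ form a partition of $N$.

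 Let $b$ be the largest element of $M$ which meets no $e_t$. Then $b \ne 1$ and $e_t \le b\comp$ for all $t$. By Lemma \ref{lem:baire} there is an $x \in M$ such that $x \wedge b\comp$ is nonzero and lies below one member of the partition. Since $x \nleq b$, it meets some $e_t$, and hence $x \ge y_{t,i} \ge e_{ti}$ for some $i$. But then $x \wedge b\comp$ meets both $u_t$ and $u_{ti}$.
\end{proof}

\begin{theorem}\label{thm:one}
 Let $L$ and $M$ be regular and almost first countable, for instance metrisable. Then every isomorphism $\Cg L \to \Cg M$ is piecewise induced. In particular, $\Cg L \cong \Cg M$ if and only if $L$ and $M$ are $1$-equidecomposable.
\end{theorem}
\begin{proof}
 Let $S$ be the image of $L$ in $N = \Cg M$, so that $N = \Cg S$. For each $b \ne 1$ in $M$ we have $\down b\comp = \Cg(M|b\comp) = \Cg(S|b\comp)$, and Proposition \ref{prop:key} gives a nonzero $d \in M|b\comp$ with $S|d \subseteq M|d$. This inclusion is inherited by elements below $d$. So by Lemmas \ref{lem:baire} and \ref{lem:pieces} there is a partition of $N$ into $1$-pieces $d$ of $M$ with $S|d \subseteq M|d$. By symmetry there is also a partition into $1$-pieces $d'$ of $S$ with $M|d' \subseteq S|d'$.

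 The meets $e = d \wedge d'$ form a partition and satisfy $S|e = M|e$. Write $d' = s \wedge t\comp$ with $s,t \in S$, and choose $x, y \in M$ which agree with $s,t$ on $d$. Then $e = d \wedge x \wedge y\comp$ is a $1$-piece of $M$, and by symmetry it is a $1$-piece of $S$.
\end{proof}

\begin{theorem}\label{thm:two}
 Let $L$ and $M$ be metrisable frames. Then every isomorphism $\Cg^2 L \to \Cg^2 M$ is piecewise induced. In particular, $\Cg^2 L \cong \Cg^2 M$ if and only if $L$ and $M$ are $2$-equidecomposable.
\end{theorem}
\begin{proof}
 Write $M_1 = \Cg M$ and $N = \Cg^2 M$, and let $S \subseteq S_1$ be the images of $L \subseteq \Cg L$ in $N$. The frames $M_1$ and $S_1$ are regular, and almost first countable by Lemma \ref{lem:afc}. So Theorem \ref{thm:one} shows that $N$ is covered by elements
 \[ e = \varphi \wedge \psi\comp = \varphi' \wedge (\psi')\comp \qquad (\varphi, \psi \in M_1,\ \varphi', \psi' \in S_1) \]
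 with $M_1|e = S_1|e$. Each such $e$ is the join of the elements $f = e \wedge c \wedge c'$, where $c \le \varphi$ is complemented in $M_1$ and $c' \le \varphi'$ is complemented in $S_1$. Choosing $\chi \in M_1$ to agree with $(c')\comp$ on $e$, we see that $f = (\psi \vee c\comp \vee \chi)\comp$ is a $2$-piece of $M$. By symmetry it is a $2$-piece of $S$. Consequently,
 \[ \Cg(M|f) = M_1|f = S_1|f = \Cg(S|f). \]

 The frames $M|f$ and $S|f$ are metrisable, so we can apply Theorem \ref{thm:one} a second time. It expresses $f$ as a join of common $1$-pieces $g$ of $M|f$ and $S|f$ with $M|g = S|g$. These $g$ are again $2$-pieces of both $M$ and $S$, and as $f$ varies they cover $N$.

 Finally, use Lemma \ref{lem:pieces} to refine this cover to a partition into $2$-pieces $\eta\comp$ of $M$. If $\eta\comp \le g$ and $\eta' \in S_1$ agrees with $\eta$ on $g$, then $\eta\comp = g \wedge (\eta')\comp$ is also a $2$-piece of $S$, and $M|\eta\comp = S|\eta\comp$.
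\end{proof}

\begin{remark}\label{rem:points}
 Let $X$ be metrisable and $\theta = \bigvee_{x \in X} [\{x\}]$. Then $(\Cg \Op X)|\theta$ is the power set of $X$, which is its own congruence frame and hence a direct factor of $\Cg^2 \Op X$. So every permutation of $X$ is induced by an automorphism of $\Cg^2 \Op X$. In particular, the countable decomposition of Proposition \ref{prop:reflect} need not induce the isomorphism one started with.
\end{remark}

\subsection{The third stage}

The Hilbert cube is not a countable union of zero-dimensional subspaces. Our plan is to remove continuum many of them. What remains is a sublocale of the dissolution on which every real number occurs as a coordinate, up to a rational. There Lemma \ref{lem:low} applies to all open sets at once.

\begin{theorem}\label{thm:three}
 Let $M$ be a countably based regular frame. Then $\Cg^3 M$ is a direct factor of $\Cg^3 \Op K$. If $M$ has $\Op K$ as a quotient, then $\Cg^3 M \cong \Cg^3 \Op K$.
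\end{theorem}
\begin{proof}
 Since $\Cg^2$ turns quotients into direct factors, so does $\Cg^3$. Thus the second claim follows from the first and Lemma \ref{lem:swindle}, and it suffices to prove the first for $M = \Op Q$.

 For $t \in \R$ let $F_t$ be the $F_\sigma$ set $\bigcup_{i \in \N,\, q \in \Q} H(i,t+q)$. Enumerate $\R$ as $(t_\alpha)_{\alpha < \cont}$ and define elements of $\Cg^2 \Op Q$ by
 \[ a_\alpha = \bigvee_{\beta < \alpha} [F_{t_\beta}]\comp \quad (\alpha \le \cont), \qquad \theta_\alpha = a_\alpha \vee [F_{t_\alpha}] \quad (\alpha < \cont), \qquad \theta_\cont = a_\cont. \]
 The $a_\alpha$ together with $1$ form a join-closed well-ordered cover of $\Cg^2 \Op Q$ whose layers are the nonzero $\theta_\alpha\comp$. Each $\theta_\alpha$ is a congruence on $\Cg \Op Q$. Writing $Z_\alpha = (\Cg \Op Q)/\theta_\alpha$, we obtain from Proposition \ref{prop:layers} that
 \begin{equation}\label{eq:product}
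  \Cg^3 \Op Q \cong \prod_{\alpha \le \cont} \Cg^2 Z_\alpha \cong \Cg^2\Big(\prod_{\alpha \le \cont} Z_\alpha\Big).
 \end{equation}
 We claim that each $Z_\alpha$ is a quotient of $\Cg \Op K$.

 First let $\alpha < \cont$ and $t = t_\alpha$. Since $\theta_\alpha \ge [F_t]$, the frame $Z_\alpha$ is a quotient of $\up [F_t] \subseteq \Cg \Op Q$, which is isomorphic to $\Cg \Op(Q \setminus F_t)$ by Lemma \ref{lem:polish}(3). The space $Q \setminus F_t = ([0,1] \setminus (t + \Q))^\N$ is zero-dimensional and so it embeds into $K$. This proves the claim for $\alpha < \cont$.

 Now let $\nu\colon \Cg \Op Q \to Z_\cont$ be the remaining quotient map. By the definition of $\theta_\cont$ we have $\nu[F_t] = 1$ for every $t \in \R$. Take $s$ as in Lemma \ref{lem:low}. By Lemma \ref{lem:polish}(2) we obtain a homomorphism
 \[ h\colon \Op K \to Z_\cont, \qquad h(U) = \nu[s^{-1}U]. \]
 Given $U$, choose $t$ as in Lemma \ref{lem:low}(2). Then $F_t \setminus s^{-1}U$ is a countable union of constructible sets. It is disjoint from $s^{-1}U$ and together they contain $F_t$, so $\nu[F_t \setminus s^{-1}U]$ is a complement of $h(U)$. Hence $h$ extends to a homomorphism $\Cg \Op K \to Z_\cont$. For each open $V \subseteq Q$ the image of this extension contains $h(\pi^{-1}V) = \nu[V]$ and its complement. These elements generate $Z_\cont$, so the extension is surjective and the claim is proved.

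 It follows that $\prod_{\alpha \le \cont} Z_\alpha$ is a quotient of $(\Cg \Op K)^\cont$. But the latter is itself a quotient of $\Cg \Op(K \times K) \cong \Cg \Op K$, being isomorphic to the downset of the disjoint join $\bigvee_{y \in K} [\{y\} \times K]$. So by \eqref{eq:product}, $\Cg^3 \Op Q$ is the second congruence frame of a quotient of $\Cg \Op K$, and hence a direct factor of $\Cg^3 \Op K$.
\end{proof}

\subsection{The classification of Polish spaces}

\begin{theorem}\label{thm:polish}
 Let $X$ and $Y$ be Polish spaces.
 \begin{enumerate}
  \item $\Cg \Op X \cong \Cg \Op Y$ if and only if there are countable partitions $(X_n)$ of $X$ and $(Y_n)$ of $Y$ into locally closed sets with each $X_n$ homeomorphic to $Y_n$.
  \item $\Cg^2 \Op X \cong \Cg^2 \Op Y$ if and only if there are such partitions into $G_\delta$ sets.
  \item For each ordinal $\alpha \ge 3$, $\Cg^\alpha \Op X \cong \Cg^\alpha \Op Y$ if and only if $|X| = |Y|$.
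 \end{enumerate}
\end{theorem}
\begin{proof}
 The $1$-pieces of $\Op X$ are the elements $[A]$ with $A$ locally closed, and $\Op X|[A] \cong \Op A$. A partition of $\Cg \Op X$ has only countably many nonzero members by Proposition \ref{prop:layers}. So by Lemma \ref{lem:polish}(1) and evaluation at points, partitions into $1$-pieces correspond to countable partitions of $X$ into locally closed sets. Since metrisable spaces are sober, (1) follows from Theorem \ref{thm:one}.

 In (2), the condition is sufficient by Lemma \ref{lem:polish}(3) and (4). It is necessary by Theorem \ref{thm:two} and Proposition \ref{prop:reflect}.

 Every uncountable Polish space contains a copy of $K$ and has cardinality $\cont$. By Theorem \ref{thm:three} all of these spaces have the same tower from the third stage on. If $X$ is countable, the partition into singletons shows that $\Cg^\alpha \Op X$ is the power set of $X$ for all $\alpha \ge 1$. If $X$ is uncountable, then $\Cg^\alpha \Op X$ is not the power set of a countable set: points extend along the tower, so the singletons give uncountably many disjoint nonzero elements. This proves (3).
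\end{proof}

\begin{corollary}
 \leavevmode
 \begin{enumerate}
  \item The dimension of a Polish space is determined by its congruence frame.
  \item A Polish space has the same second congruence frame as $\R$ if and only if it is uncountable and countable-dimensional.
  \item There are continuum many compact metrisable spaces whose second congruence frames are pairwise non-isomorphic and whose third congruence frames are all isomorphic.
 \end{enumerate}
\end{corollary}
\begin{proof}
 Locally closed sets are $F_\sigma$, so (1) follows from the countable sum theorem.

 The conditions in (2) are necessary by Theorem \ref{thm:polish}(2). Conversely, a countable-dimensional Polish space $X$ is covered by countably many zero-dimensional sets $G_n$, which may be taken to be $G_\delta$ by the enlargement theorem. Each $G_n \setminus \bigcup_{m<n} G_m$ is a countable disjoint union of $G_\delta$ sets, and these all embed into $K$. By Lemma \ref{lem:polish}, $\Cg^2 \Op X$ is thus a direct factor of $(\Cg^2 \Op K)^\N$. If $X$ is uncountable it also contains $K$, and Lemma \ref{lem:swindle} gives $\Cg^2 \Op X \cong \Cg^2 \Op K$. This applies to $\R$ in particular.

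 For (3), Kihara and Pauly \cite{kiharapauly} construct continuum many infinite-dimensional metrisable compacta, none of which is a countable union of homeomorphic copies of subspaces of another. Now apply Theorem \ref{thm:polish}.
\end{proof}

We close with three examples which mark the limits of Theorem \ref{thm:one}. Regularity cannot be omitted, even for countable frames.

\begin{example}\label{ex:noeth}
 Let $L$ be the cofinite topology on $\N$ and $M$ the topology of final segments. In both frames every well-ordered subset is finite. By Proposition \ref{prop:layers} their congruence frames are compact, and so each is the frame of ideals of the algebra of finite and cofinite sets. Any partition of $\Cg L$ has a cofinite member $d$, and $L|d$ is not a chain. Every quotient of $M$ is a chain, so $L$ and $M$ are not $1$-equidecomposable.
\end{example}

Regularity alone is not enough either.

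\begin{example}\label{ex:density}
 Let $L$ be the density topology on $\R$, which is regular \cite{gnn}. Let $\rho$ be a lifting of Lebesgue measure such that $\rho(A)$ contains the density points of $A$, and let $M$ be the topology consisting of the measurable sets $A \subseteq \rho(A)$ (see \cite{tulcea}). It is generated by $L$ and the clopen sets $\rho(A)$, so it too is regular.

 In both topologies null sets are closed, nonempty open sets have positive measure, and each measurable set is the union of an open set and a null set. So the constructible sets are the measurable ones. By Lemma \ref{lem:baire}, a family of these covers the congruence frame if and only if it covers both the set $\R$ and the measure algebra. As $\Cg L$ and $\Cg M$ have the same Boolean base with the same covers, they are isomorphic.

 Any partition of $\Cg L$ into $1$-pieces has a member $A$ of positive measure. The subspace $A$ is not extremally disconnected for $L$, since a density point of $A$ lying in $A$ is in the closures of the parts of $A$ on either side of it. But every measurable subspace is extremally disconnected for $M$, since the closure of a measurable set $B$ is $B \cup \rho(B)$. So $L$ and $M$ are not $1$-equidecomposable.
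\end{example}

Finally, the theorems of \cite{jaynerogers,banakhbokalo,medvedev} are not restricted to bijections. Their pointfree analogue would say that for any homomorphism $h\colon \Cg L \to \Cg M$ with $L$ and $M$ metrisable, $\Cg M$ is covered by $1$-pieces $e$ with $h(L)|e \subseteq M|e$. This is false even for countably based frames.

\begin{example}\label{ex:hom}
 Let $P$ be the compact space of all functions from finite binary strings to $2$. For $p \in P$ and $y \in K$ write $p \cdot y = (p(y{\restriction}n))_n \in K$. Let $(q_k)_k$ be an injective dense sequence in $K$ and define $g\colon K \to K$ by $g(x)_k = 1 \iff x = q_k$. The map $f(p,x) = p \cdot g(x)$ pulls clopen sets back to constructible subsets of $P \times K$.

 Let $\theta$ be the join of the elements $[D \times K]$ with $D \subseteq P$ closed and nowhere dense, and put $M = \Op(P \times K)/\theta$. If $V \subseteq P$ is open and nonempty, then $V \times \{x\}$ remains nonzero in $\Cg M$ for each $x$, as we see by pulling back along $p \mapsto (p,x)$ and using Corollary \ref{cor:thin}(1). By Lemma \ref{lem:polish}(2), $f$ gives a homomorphism $\Op K \to \Cg M$. If $U \subseteq K$ is dense and open, then so is $\{p \mid p \cdot K \subseteq U\}$, and hence $U$ is sent to $1$. So we obtain a homomorphism $h\colon L \to \Cg M$ from the Booleanisation $L = \Cg L$ of $\Op K$.

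 If there were a cover as above, Lemma \ref{lem:baire} would give a nonempty basic box $V \times W$ on which $h(L)$ restricts into $M$. Choose $q_k \in W$ and $n > k$ such that $V$ does not constrain strings of length $n$. Let $V'$ consist of those $p \in V$ which take the value $1$ at $g(q_k){\restriction}n$ and at no other string of length $n$. Then
 \[ f^{-1}\{y \mid y_n = 1\} \cap (V' \times W) = V' \times \{q_k\}. \]
 This is nonzero in $\Cg M$, but it lies above no nonempty open box, since every such box contains a set $V'' \times \{x\}$ with $V''$ open and nonempty and $x \ne q_k$. So it does not belong to $M$, a contradiction.
\end{example}

\end{document}
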